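\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Logarithmic coordinates\\ and bifurcations of vortex rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Montaldi and Tokieda on the bifurcations of a ring of $n$ point vortices on a surface of constant curvature. In logarithmic coordinates, the quartic coefficient that governs the loss of stability is computed by hand for every $n$. It is positive, which proves their conjecture that the ring is stable at the threshold, the Thomson heptagon being the case $n=7$. For prime $n$ we also verify a genericity condition left unchecked in their bifurcation diagrams.
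\end{abstract}

\section*{Introduction}

This paper replaces a computer calculation by a change of coordinates and three trigonometric sums.

The problem concerns $n$ identical point vortices at the vertices of a regular polygon. On the plane, the linear theory of Thomson and Havelock \cite{Th,Ha} finds this ring stable for $n<7$ and unstable for $n>7$. The heptagon is degenerate. Its stability was proved by normal forms \cite{CS,Sc}, and also by expanding the energy to fourth order \cite{KY}, an approach begun in \cite{Me}. On the sphere the answer depends on the latitude \cite{PD,BC,Ku,LMR}. Montaldi and Tokieda \cite{MT} placed spheres, plane and hyperbolic planes in one family, and described the bifurcations of the ring as the curvature varies. Related bifurcations, with the strength of a central vortex as parameter, are studied in \cite{MS,GI}, and stable branches on the sphere are obtained by computer-assisted proofs in \cite{CGGL}.

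The difficult point in \cite{MT} is that stability is lost supercritically. The proof there uses a criterion for degenerate minima, derived from the curve selection lemma and applied on a symplectic slice. The criterion is checked by computer algebra for even $n$, and numerically for $n=5,7,9,11$. For the other odd $n$, stability at the threshold is left as a conjecture. We know of no later proof.

Our observation is that the calculation becomes short in the coordinate $\log z$. The interaction between vortices then takes the form $-\log|\sin|$, familiar from vortices on a cylinder \cite{MST}, and all the Taylor coefficients we need can be read off from the Fej\'er kernel. For $n=2\ell+1$, the hard case in \cite{MT}, the decisive coefficient is
\[
\tfrac1{64}\,\ell(\ell-1)(2\ell^2-7\ell+15).
\]
The only other tool is the implicit function theorem, and the only continuous symmetry we use is rotation about the centre. The test at fourth order comes from \cite{Me,KY}. The dihedral framework, and the observation that at this order the critical mode couples only to the first Fourier mode, come from \cite{MT}. No result of these papers is assumed.

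Section \ref{sec:ham} sets up the Hamiltonian and section \ref{sec:nondeg} expands it. The main result, Theorem \ref{thm:main}, is stated and proved in section \ref{sec:bif}. Remark \ref{rk:scope} identifies two finer assertions which are made in \cite{MT} without proof, and which we establish only in part. Section \ref{sec:prime}, a supplement not needed for Theorem \ref{thm:main}, settles one of them for prime $n$.

\section{One Hamiltonian for all geometries}\label{sec:ham}

We recall the model in section \ref{sec:model}, and in \ref{sec:log} we reduce it by rotations. Curvature and radius then survive only through a single number $c$.

\subsection{Point vortices}\label{sec:model}

In a stereographic coordinate $z$, the surface of curvature $4\lambda$ has metric $|\dd z|^2/\sigma^2$, where $\sigma=1+\lambda|z|^2>0$. After rescaling time, $n\geqslant4$ identical vortices move with the Hamiltonian, symplectic form and conserved angular momentum
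\[
H=-\sum_{i<j}\log\frac{|z_i-z_j|^2}{\sigma_i\sigma_j},\qquad
\Omega=\sum_j\dd\frac{|z_j|^2}{\sigma_j}\wedge\dd\arg z_j,\qquad
J=\sum_j\frac{|z_j|^2}{\sigma_j}.
\]
A \emph{reduced space} is a level set of $J$ modulo rotations about $0$, and a \emph{relative equilibrium} is a critical point of $H$ on it. We call a relative equilibrium \emph{stable} if it is Lyapunov stable modulo rotations, under all perturbations including those that change $J$. We call it \emph{unstable} if the linearized reduced flow has an eigenvalue with positive real part.

A strict local minimum of $H$ on a reduced space is stable. Indeed, if $H_0,J_0$ are the values there, the conserved quantity $(H-H_0)^2+(J-J_0)^2$ has an isolated zero modulo rotations, so it is a Lyapunov function. For the same reason, if the minimizers of $H$ in an open subset of a reduced space form a compact set, that set is stable.

\subsection{Logarithmic coordinates}\label{sec:log}

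The \emph{ring} of radius $r_0$ is $z_j=r_0\ee^{\ii\theta_j}$, where $\theta_j=2\pi j/n$ and $j\in\mathbb Z/n$. Its parameter is
\[
b=\lambda r_0^2\in(-1,1],\qquad\text{or equivalently}\qquad c=\frac{1-b}{1+b}\in[0,\infty).
\]
On the sphere, $c$ is the cosine of the colatitude; on the plane, $c=1$. A nearby configuration is assigned the parameter of the ring with the same value of $J$.

Write $z_j=r_0\exp(\rho_j+\ii\theta_j+\ii y_j)$, and let $\av{\cdot}$ denote the mean over $j$. For $d=1,\dots,n-1$ put
\[
t=\pi d/n,\qquad p_j=\tfrac12(\rho_{j+d}-\rho_j),\qquad q_j=\tfrac12(y_{j+d}-y_j).
\]
Sums $\sum_d$ are over this range. Direct substitution gives
\begin{align*}
|z_{j+d}-z_j|^2&=4r_0^2\,\ee^{\rho_j+\rho_{j+d}}\,|\sin(t+q_j+\ii p_j)|^2,\\
\sigma_j&=(1+b)\,\ee^{\rho_j}(\cosh\rho_j-c\sinh\rho_j),\\
\frac{|z_j|^2}{\sigma_j}&=\frac{r_0^2}{1+b}+\frac{2r_0^2}{(1+b)^2}\,\phi(\rho_j),
\qquad \phi(\rho)=\frac{\tanh\rho}{1-c\tanh\rho}=\rho+c\rho^2+\cdots.
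\end{align*}
The level of $J$ through the ring is thus $\av{\phi(\rho)}=0$. If we write $\rho_j=x_j+m$ with $\av x=0$, this equation determines $m$ as an analytic function of $x$ and $c$:
\begin{equation}\label{eq:m}
m=-c\av{x^2}+O(|x|^3).
\end{equation}
We remove rotations by imposing $\av y=0$. The vectors $x,y$ of mean zero are then coordinates on the reduced space. The ring is at the origin, where $\Omega$ is a positive multiple of $\sum\dd x_j\wedge\dd y_j$.

The factors $\ee^{\rho_j}$ cancel in $H$. Adding the vanishing quantity $(n-1)c\av{\phi(\rho)}$, we find that on the reduced space $H/n$ equals, up to a constant,
\begin{equation}\label{eq:f}
f=E+(n-1)\av{W(x+m)},
\end{equation}
where
\begin{equation}\label{eq:EW}
E=-\sum_d\Big\langle\log\Big|\frac{\sin(t+q+\ii p)}{\sin t}\Big|\Big\rangle,\qquad
W(\rho)=\log\cosh\rho+\sum_{k\geqslant2}\Big(1-\frac1k\Big)c^k\tanh^k\rho .
\end{equation}
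Note that $E$ involves neither $c$ nor $m$.

\section{Nondegenerate analysis}\label{sec:nondeg}

In section \ref{sec:taylor} we expand $f$ to fourth order and evaluate the sums that will occur. In \ref{sec:hess} we draw the conclusions that follow from the quadratic part alone.

\subsection{Taylor series}\label{sec:taylor}

We have
\begin{align*}
-\log\frac{\sin(t+w)}{\sin t}&=-w\cot t+\frac{w^2}{2\sin^2t}-\frac{\cos t}{3\sin^3t}\,w^3+\frac{3-2\sin^2t}{12\sin^4t}\,w^4+\cdots,\\
W(\rho)&=\frac{1+c^2}{2}\rho^2+\frac{2c^3}{3}\rho^3+\frac{9c^4-4c^2-1}{12}\rho^4+\cdots.
\end{align*}
Take the real part of the first series at $w=q+\ii p$, and insert \eqref{eq:m} in the second. Since $\av q=0$, there is no linear term in $f$, so the ring is a relative equilibrium. The next homogeneous terms are
\begin{align}
f_2&=\sum_d\frac{\av{q^2-p^2}}{2\sin^2t}+(n-1)\frac{1+c^2}2\av{x^2},\label{eq:f2}\\
f_3&=\sum_d\frac{\cos t}{\sin^3t}\av{p^2q-\tfrac13q^3}+(n-1)\frac{2c^3}3\av{x^3},\label{eq:f3}\\
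f_4|_{y=0}&=\sum_d\frac{3-2\sin^2t}{12\sin^4t}\av{p^4}
+(n-1)\Big(\frac{9c^4-4c^2-1}{12}\av{x^4}+\frac{c^2-3c^4}2\av{x^2}^2\Big).\label{eq:f4}
\end{align}
The last term comes from $\frac12(1+c^2)m^2+2c^3m\av{x^2}$.

\begin{lemma}\label{lem:sums}
Let $1\leqslant k\leqslant n/2$ and $F_k=\sin^2kt/\sin^2t$. Then
\[
\sum_dF_k=k(n-k),\qquad \sum_dF_k\cos2kt=-k^2,\qquad \sum_d(3-2\sin^2t)F_k^2=k^3(2n-3k).
\]
\end{lemma}

\begin{proof}
We have $F_k=\big|\sum_{r=0}^{k-1}\ee^{2\ii rt}\big|^2=\sum_{|r|<k}(k-|r|)\ee^{2\ii rt}$. Hence $F_k$, $F_k\cos2kt$, $F_k^2$ are trigonometric polynomials in $2t$ of degree less than $n$, with constant terms $k$, $0$, $\frac13(2k^3+k)$. Summing over $d=0,\dots,n-1$ gives $n$ times the constant term, and the terms $d=0$ to be removed are $k^2$, $k^2$, $k^4$. This yields the first two formulae and $3\sum_dF_k^2=n(2k^3+k)-3k^4$. The third follows from $2F_k^2\sin^2t=F_k-F_k\cos2kt$.
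\end{proof}

\subsection{Hessian}\label{sec:hess}

The vectors of mean zero split orthogonally into the Fourier modes $V_k$, $1\leqslant k\leqslant n/2$, where $V_k$ is spanned by $\cos k\theta$ and $\sin k\theta$. If $x\in V_k$, then $p\in V_k$ and $\av{p^2}=\av{x^2}\sin^2kt$; likewise for $y$ and $q$. By \eqref{eq:f2} and Lemma \ref{lem:sums}, the Hessian of $f$ is diagonal, with eigenvalues
\begin{equation}\label{eq:eig}
\epsilon_x^{(k)}=(n-1)(1+c^2)-k(n-k),\qquad \epsilon_y^{(k)}=k(n-k)
\end{equation}
on $x\in V_k$ and $y\in V_k$. Up to a common positive factor, the eigenvalues of the linearized flow are $\pm\big(-\epsilon_x^{(k)}\epsilon_y^{(k)}\big)^{1/2}$, each with multiplicity $\dim V_k$.

For $2\leqslant\ell\leqslant n/2$, the eigenvalue $\epsilon_x^{(\ell)}$ decreases as $b$ increases. It crosses zero, at nonzero speed, at the value $b=b_{n,\ell}\in(-1,1)$ for which
\begin{equation}\label{eq:crit}
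c^2=\frac{(\ell-1)(n-\ell-1)}{n-1}.
\end{equation}
These values are strictly decreasing in $\ell$. The smallest, $b_n=b_{n,\lfloor n/2\rfloor}$, is the root in $(-1,1]$ of
\begin{equation}\label{eq:bn}
\frac{1+b_n^2}{(1+b_n)^2}=\frac1{2(n-1)}\Big\lfloor\frac{n^2}4\Big\rfloor .
\end{equation}

\paragraph{Stability}
For $b<b_n$ the Hessian is positive-definite, so the ring is stable. For $b>b_n$ the linearized flow has a real positive eigenvalue. By continuity of the spectrum, every relative equilibrium close enough to such a ring is unstable too. If $n$ is even, the largest eigenvalue belongs to the line $V_{n/2}$ and is simple, so it stays real at these nearby equilibria.

\section{Bifurcations at the degeneracies}\label{sec:bif}

We state the theorem in section \ref{sec:statement}. In \ref{sec:kernel} we reduce it to the positivity of one number, which is calculated in \ref{sec:quartic}.

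\subsection{Bifurcations of the ring}\label{sec:statement}

The function $f$ is invariant under the dihedral group $\D_n$, of order $2n$, generated by the \emph{shift} $(x_j,y_j)\mapsto(x_{j+1},y_{j+1})$ and the \emph{mirror} $(x_j,y_j)\mapsto(x_{-j},-y_{-j})$. Up to relabelling the vortices, these are a rotation through $2\pi/n$ and the reflection in the real axis. We write $(n,\ell)$ for the greatest common divisor.

\begin{theorem}\label{thm:main}
Let $n\geqslant4$, and let $b=\lambda r_0^2$ increase through $(-1,1]$.
\begin{description}
\item[all $n$] The ring is stable for $b\leqslant b_n$, with $b_n$ given by \eqref{eq:bn}. For $b>b_n$ it has a real positive eigenvalue.
\item[$n$ even] At $b_n$ there is a supercritical pitchfork. The bifurcating relative equilibria are stable, and consist of two staggered regular $n/2$-gons of unequal radii.
\item[$n$ odd] At $b_n$ there is a supercritical bifurcation: all the bifurcating relative equilibria lie on the side $b>b_n$, and those of least energy form a stable set. Two inequivalent branches emerge, each with a line of symmetry. The vortex on that line is the outermost on one branch and the innermost on the other.
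\item[all $n$] The modes $\lfloor n/2\rfloor>\ell>1$ then bifurcate in turn, at the values $b_{n,\ell}$, each giving a branch with symmetry group $\D_{(n,\ell)}$. All relative equilibria near these bifurcation points are unstable.
\end{description}
\end{theorem}

Stability at $b=b_n$ is the conjecture of \cite{MT}. Since $b_7=0$, it contains the result of \cite{CS,KY,Sc}:

\begin{corollary}
On the plane, the regular ring of seven identical vortices is stable.
\end{corollary}

\begin{remark}\label{rk:scope}
The formulation in \cite{MT} carries two finer assertions, which are not proved there and which we prove only in part.

(a) Its diagrams are the generic ones. They show no branches besides the symmetric ones, and for odd $n$ they show one branch of minima and one of saddles at $b_n$. For $\ell\neq n/2$, this picture rests on the nonvanishing of a coefficient of degree $n/(n,\ell)$, which \cite{MT} does not compute in any case. We prove the nonvanishing for prime $n$ in section \ref{sec:prime}. We have not proved it for composite $n$.

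(b) Instability is defined in \cite{MT} by a \emph{real} positive eigenvalue, and is verified there for the ring only. Section \ref{sec:hess} gives a real eigenvalue for the ring, and for all the unstable equilibria of Theorem \ref{thm:main} when $n$ is even. For odd $n$ the real eigenvalues of the ring are double and might leave the real axis along the later branches. There we claim only a positive real part, which still implies exponential and Lyapunov instability.
\end{remark}

\subsection{Reduction to the critical mode}\label{sec:kernel}

Section \ref{sec:hess} has dealt with the ring for $b\neq b_n$ and with all the claims of instability. To find the branches, fix $2\leqslant\ell\leqslant n/2$. Near $b_{n,\ell}$ use the parameter $\mu=-\frac12\epsilon_x^{(\ell)}\av{\cos^2\ell\theta}$, which has the sign of $b-b_{n,\ell}$. Write
\[
(x,y)=\big(\re(a\ee^{\ii\ell\theta}),0\big)+h,\qquad h\perp V_\ell\times\{0\},
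\]
where $a$ is real if $\ell=n/2$ and complex otherwise. The shift and mirror act by $a\mapsto\ee^{2\pi\ii\ell/n}a$ and $a\mapsto\bar a$.

The Hessian in $h$ is invertible, so $\partial_hf=0$ has a unique small solution $h(a,\mu)$. It is analytic, equivariant by uniqueness, and $O(|a|^2)$ because the Hessian is diagonal. Substituting it in $f$ gives an invariant analytic function
\[
g(a,\mu)=-\mu|a|^2+O(|a|^3).
\]
The critical points of $g(\cdot,\mu)$ correspond to the relative equilibria near the ring, and have the same symmetry groups.

\paragraph{Branches}
The argument here is that of the equivariant branching lemma \cite{GSS}. By the mirror symmetry, a real $a$ is critical as soon as the derivative of $g$ along the real axis vanishes. Divided by $a$, this equation reads $-2\mu+O(a)=0$, and it has a unique solution $\mu=\mu(a)$ for small real $a$. The stabilizer of a real $a\neq0$ is generated by the mirror and the shift by $n/(n,\ell)$, so it is $\D_{(n,\ell)}$. The same argument works on any other line of reflection in the $a$-plane. This completes the last item of the theorem.

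\paragraph{The first bifurcation}
Now let $\ell=\lfloor n/2\rfloor$. The Hessian in $h$ is positive-definite, so minima of $g$ give minima of $f$. If $n$ is even, $g$ is even in $a$. If $n$ is odd, then $(n,\ell)=1$, and a monomial $a^r\bar a^{r'}$ occurs in $g$ only when $n$, which is at least $5$, divides $r-r'$. In both cases, with $s=|a|$,
\begin{equation}\label{eq:g}
g=-\mu s^2+\big(K+O(\mu)\big)s^4+O(s^5)
\end{equation}
for some constant $K$. We show in section \ref{sec:quartic} that $K>0$. Granting this, at $\mu=0$ the ring is a strict local minimum, hence stable. Moreover, at every small nonzero critical point the equation $\partial_sg=0$ gives
\begin{equation}\label{eq:super}
\mu=2Ks^2+O(s^3)>0,\qquad \partial_s^2g=8Ks^2+O(s^3)>0 .
\end{equation}
So the bifurcation is supercritical.

For even $n$, \eqref{eq:super} says that the two nonzero critical points $\pm a$ are strict minima, hence stable. Invariance under the mirror and the double shift forces $y=0$ and $x_j=(-1)^ja$. This is a pair of staggered regular $n/2$-gons whose radii have ratio $\ee^{2a}$.

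For odd $n$, the branch has $x_j=a\cos\ell\theta_j+O(a^2)$ and exactly one line of symmetry. That line carries only the vortex $j=0$, which is the outermost for $a>0$ and the innermost for $a<0$. These are the two branches. Finally, $g(\cdot,0)$ is positive on the boundary of a small fixed disc. For small $\mu>0$ this persists, while $g$ takes negative values inside. Its minimizers in the disc therefore form a compact set of nonzero interior critical points, which is stable by section \ref{sec:model}.

\subsection{The quartic coefficient}\label{sec:quartic}

It remains to prove $K>0$. Set $\mu=0$, take $a$ real, and put $X=(\cos\ell\theta,0)$. Then $h(a,0)=a^2Y+O(a^3)$ for some $Y$, and
\begin{equation}\label{eq:K}
K=f_4(X)+\dd f_3(X)Y+f_2(Y).
\end{equation}
At order $a^2$, the equation $\partial_hf=0$ says that $Y$ minimizes the right-hand side. By shift invariance, $f_3$ couples only frequencies that sum to $0$ modulo $n$. Hence $Y$ contains only the frequencies $0$ and $\pm2\ell$, and the frequency $0$ is excluded by $\av x=\av y=0$.

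For $X$ we have $p=-\sin\ell t\,\sin\ell(\theta+t)$, and for either parity of $n$ this gives $\av{p^4}=\av{\cos^4\ell\theta}\sin^4\ell t$. By \eqref{eq:f4} and Lemma \ref{lem:sums},
\begin{equation}\label{eq:f4X}
f_4(X)=\frac{\ell^3(2n-3\ell)+(n-1)(9c^4-4c^2-1)}{12}\av{\cos^4\ell\theta}
+(n-1)\frac{c^2-3c^4}{2}\av{\cos^2\ell\theta}^2 .
\end{equation}

\subsubsection{$n$ even}

Here $n=2\ell$, so $Y=0$ and both means in \eqref{eq:f4X} equal $1$. Using $\ell^2=(n-1)(1+c^2)$, we get
\[
12K=\ell^4-(n-1)(9c^4-2c^2+1)=(n-1)\big(\ell^2-1+c^2(\ell^2+2-9c^2)\big).
\]
By \eqref{eq:crit}, $c^2=(\ell-1)^2/(2\ell-1)<\frac12(\ell-1)$. Thus $\ell^2+2-9c^2>\frac12(2\ell^2-9\ell+13)>0$, and $K>0$.

\subsubsection{$n$ odd}

Here $n=2\ell+1$, and $c^2=\frac12(\ell-1)$ by \eqref{eq:crit}. The means in \eqref{eq:f4X} are $\av{\cos^4\ell\theta}=\frac38$ and $\av{\cos^2\ell\theta}=\frac12$, so
\[
f_4(X)=\frac{\ell^3(\ell+2)}{32}-\frac{\ell(3c^4+1)}{16}.
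\]
Since $2\ell\equiv-1$ modulo $n$ and $Y$ is fixed by the mirror, $Y=(u\cos\theta,\,v\sin\theta)$ for some real $u,v$. By \eqref{eq:eig}, $f_2(Y)=\frac12\ell(c^2u^2+v^2)$.

In the cubic term, $p$ comes from $X$ and $q=v\sin t\cos(\theta+t)$ comes from $Y$. The required means are
\[
\av{\cos^2\ell\theta\,\cos\theta}=\tfrac14,\qquad
\av{\sin^2\ell(\theta+t)\,\cos(\theta+t)}=-\tfrac14\cos nt .
\]
As $\sin nt=0$, we have $\cos t\cos nt=\cos2\ell t$. So \eqref{eq:f3} and Lemma \ref{lem:sums} give
\[
\dd f_3(X)Y=\ell c^3u-\frac v4\sum_dF_\ell\cos2\ell t=\ell c^3u+\frac{\ell^2}4v .
\]
The minimum in \eqref{eq:K} is attained at $u=-c$, $v=-\ell/4$, and equals
\[
K=f_4(X)-\frac{\ell c^4}2-\frac{\ell^3}{32}
=\frac{\ell^3(\ell+1)}{32}-\frac{\ell(11c^4+1)}{16}
=\frac{\ell(\ell-1)(2\ell^2-7\ell+15)}{64}.
\]
The quadratic factor has negative discriminant and $\ell\geqslant2$, so $K>0$. For the heptagon, $K=9/8$. Theorem \ref{thm:main} is proved. \qed

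\section{What happens at order $n$}\label{sec:prime}

When $(n,\ell)=1$, the first term of $g(a,0)$ that can depend on $\arg a$ is $\beta\re a^n$. For prime $n$ we can see that $\beta\neq0$ without calculating it, because exactly one contribution to it has $n$ in the denominator.

\begin{proposition}
Let $n\geqslant5$ be prime. At each $b_{n,\ell}$, the only bifurcating relative equilibria are those with $a$ real and their images under $\D_n$. At $b_n$, one of the two branches consists of minima and is stable, while the other consists of saddles with a real positive eigenvalue.
\end{proposition}

\begin{proof}
Let $R$ be the ring of algebraic integers divided by ordinary integers prime to $n$. Then $1/n\notin R$. Set $\mu=0$. By \eqref{eq:crit}, $c$ is a unit of $R$, and so are the nonzero eigenvalues \eqref{eq:eig}, namely $k(n-k)$ and $(\ell-k)(n-\ell-k)$. Use as coordinates the coefficients of $\cos k\theta$ and $\sin k\theta$ in $x$ and $y$. Taking means introduces no denominator $n$, since $\av{\ee^{\ii k\theta}}$ is $0$ or $1$.

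The terms of $f$ of degree less than $n$ have coefficients in $R$. For $E$, this is because the $N$th derivative of $\log\sin t$ is $\sin^{-N}t$ times an integer polynomial in $\cos t$ and $\sin t$, while the $k$th mode of $p$ or $q$ carries a factor $\sin kt$, and $\sin kt/\sin t$ is a sum of roots of unity. For $\phi$, $m$ and $W$, it is because $\tanh$ and $\log\cosh$ have integer derivatives at $0$.

In degree $n$, the even functions $E(x,0)$ and $\log\cosh\rho$ contribute nothing. The terms of degree $n$ in $\tanh$ and in $m$ do not enter either, since the sum in \eqref{eq:EW} starts at $k=2$ and $W=O(\rho^2)$. The only denominator $n$ is therefore in the term $k=n$ of that sum, and
\[
f_n(x,0)\equiv-\frac{(n-1)c^n}{n}\av{x^n}\pmod R .
\]
Solving $\partial_hf=0$ up to degree $n-2$ in $a$ uses only $f_2,\dots,f_{n-1}$ and division by units. Higher terms of $h$ do not affect $g$ in degree $n$. As $\av{\cos^n\ell\theta}=2^{1-n}$, we obtain
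\[
\beta\equiv-\frac{2^{1-n}(n-1)c^n}{n}\pmod R .
\]
The numerator is a unit, so $\beta\notin R$, and in particular $\beta\neq0$.

Now let $\mu$ vary and put $a=s\ee^{\ii\varphi}$. By invariance, $g$ is a convergent series of terms $s^N\cos kn\varphi$ with $N\geqslant kn$. Since $|\sin kn\varphi|\leqslant k|\sin n\varphi|$,
\[
\partial_\varphi g=-ns^n\big(\beta+o(1)\big)\sin n\varphi\qquad\text{as }(s,\mu)\to0 .
\]
So every small nonzero critical point has $\sin n\varphi=0$, which is the first claim. At these points $\partial_s\partial_\varphi g=0$, and $\partial_\varphi^2g$ is nonzero with opposite signs at $\varphi=0$ and $\varphi=\pi$. For $\ell=\lfloor n/2\rfloor$, it follows from \eqref{eq:super} that one branch consists of nondegenerate minima of $f$ and the other of nondegenerate saddles of index $1$. At such a saddle the linearized flow has negative determinant in even dimension, hence a real positive eigenvalue.
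\end{proof}

\end{document}
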